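# Memory Can Replace Nonlinearity in Closed-Loop Optical Reservoir Computing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study which flows a passive linear photonic reservoir can generate when a photodiode is its only nonlinearity. Recent work concluded that memory improves the effective integration scheme only if the readout already has the polynomial degree of the target equations. We prove that this condition is unnecessary in closed-loop operation. Without any delay line, a single cavity with 15 transiently coupled virtual nodes reproduces the cubic Chua oscillator with an error proportional to the sampling step $h$. With delayed feedback, a random mask and $O(\ln^4(1/h))$ nodes, the cavity integrates every polynomial vector field in three or more dimensions to any prescribed order. The local error bound is uniform in time and tolerates small output errors. The readouts are constructed explicitly. They store intermediate products in small corrections to their own predictions and retrieve them from the linear memory.

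## I. INTRODUCTION

In *reservoir computing* (RC), a fixed dynamical system processes an input signal and only a linear output layer is adapted to the task [1]. Time-multiplexing reduces the hardware to one physical node, whose response at successive times defines the *virtual nodes* [2]. Passive photonic implementations go further: the optics is linear, and the only nonlinearity is the square law of the photodiode (PD) [3,4]. Such a device computes quadratic functions of its input history. It is therefore closely related to nonlinear vector autoregression, or next-generation RC [5,6].

Koch, Javaloyes, Gurevich and Jaurigue [7] used this architecture to separate the roles of memory and nonlinearity. They found that transient coupling and delay act like a multi-step integrator, although its order remained undetermined. They also concluded that the readout must have at least the degree of the target equations. In particular, a PD should be unable to represent the cubic Chua oscillator, whatever memory is supplied. Gross [8] found the same threshold for trained autoregressive models, and Ref. [9] reports related numerical evidence. Ref. [10] proves capacity limits for externally driven linear reservoirs. Recent proposals for greater expressivity add a rational readout [11] or a nonlinear atom [12].

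In this paper, we show that the degree threshold does not limit what the device can represent in *closed-loop* operation. There, each output re-enters the cavity and passes the PD again. A product computed in one clock cycle can thus serve as a factor in a later one. The difficulty is that it must travel in the same outputs that are required to follow the target trajectory. We obtain the following results for the model of Ref. [7]:

- Transient coupling and 15 nodes suffice for a convergent first-order scheme for the Chua oscillator (Theorem 1).
- Delayed feedback gives a scheme of any order for a polynomial vector field of any degree, with polylogarithmically many nodes (Theorem 2).
- Both schemes remain close to stable attractors for all times (Corollary 1).

Several ingredients have precedents. Auxiliary variables turn polynomial equations into quadratic ones [13], and quadratic systems with additional state variables are universal approximators [14]. Linear reservoirs are universal if the readout degree is unbounded [15,16], and fixed circuits become universal with freely chosen nonlinear feedback [17]. Vinckier et al. [4] noted that cascading cavities raises the degree. Here we have one cavity, a readout of degree two, and no outputs besides the predicted coordinates. Our construction also borrows the use of a clock from analog computation [18] and the cancellation of moments from noise shaping [19].

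Sections I A and I B introduce the model and the tasks. Section II explains where the degree threshold does apply. Sections III and IV treat transient coupling and time-delay, and Section V turns to long-term behavior.

### A. Reservoir model

#### 1. Cavity and feedback loop

As in Ref. [7], we take zero detuning and zero feedback phase. The real fields obey

$$\dot E=-\lambda E+2Y,\tag{1}$$

$$Y(t)=\eta\,[E(t-\tau)-Y(t-\tau)]+\sqrt{1-\eta^2}\,Y_0\,[1+\gamma J(t)].\tag{2}$$

Here $\lambda\ge1$ is the total loss, $0\le\eta<1$ the feedback strength and $\tau$ the delay. The injection amplitude $Y_0$ and modulation depth $\gamma$ are nonzero. We consider the stationary response to bounded inputs, after the initial state has been forgotten.

#### 2. Masking and closed-loop operation

A clock cycle of length $T=N\theta$ consists of $N$ plateaus. The input $u_n\in\mathbb R^d$ is masked with vectors $M_1,\dots,M_N\in\mathbb R^d$, so that

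$$J(t)=M_i\cdot u_n\qquad\text{for }(nN+i-1)\theta<t\le(nN+i)\theta .$$

The PD records $v_{n,i}=E((nN+i)\theta)^2$. For $n\le0$ the inputs are prescribed, which we call the *warm-up*. For $n\geq1$ the loop is closed:

$$u_n=W_{\rm out}v_{n-1},\qquad W_{\rm out}\in\mathbb R^{d\times N}.$$

### B. Tasks

The target is a polynomial system $\dot U=f(U)$ with flow $\phi_t$, sampled with step $h$. Our main example is the Chua oscillator of Ref. [7],

$$\dot x=\alpha_c[y-(1+c)x-ax^3],\quad \dot y=x-y+z,\quad \dot z=-\beta_cy-\gamma_cz.\tag{3}$$

We work in a ball of arbitrary fixed radius $R$. We call the closed loop a scheme of *order* $q$ if

$$|u_n-\phi_h(u_{n-1})|\le Ch^{q+1}\quad\text{whenever }|u_1|,\dots,|u_{n-1}|\le R.\tag{4}$$

This is a condition on the actual closed-loop orbit, so it includes the stability of the internal memory. Throughout, $C$, $c_0>0$ and the constants in $O(\cdot)$ are independent of $h$ and $n$.

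## II. SEPARATED NODES AND TEACHER FORCING

For far-separated nodes without feedback, the closed loop is a quadratic map $Q_h$ of the present input. Suppose that $(Q_h-\mathrm{id})/h\to f$ on an open set. Since quadratic polynomials form a finite-dimensional space, $f$ must be quadratic. In this limit the degree threshold holds.

A second obstruction concerns *teacher forcing*, where the reservoir is driven by true data and fitted one step ahead. Equation (3) is odd under $U\to-U$. Split the readout into a part $A_n$ that is linear in the input history and a part $B_n$ that collects the constant and quadratic terms. If the training ensemble shares the symmetry, then $u_{n+1}-A_n$ is odd and $B_n$ is even. Hence

$$\langle|u_{n+1}-A_n-B_n|^2\rangle=\langle|u_{n+1}-A_n|^2\rangle+\langle|B_n|^2\rangle .\tag{5}$$

On such data a PD cannot improve on the best linear filter, however long the memory. This is a known symmetry effect [6,20], and it is consistent with the failure observed in Ref. [7]. However, Eq. (5) only concerns true input histories. A closed loop may run on slightly different ones.

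## III. INFLUENCE OF TRANSIENT DYNAMICS

Let $\eta=0$ and write $E=(2Y_0/\lambda)(1+\gamma X)$. During each plateau, $X-J$ decays by the factor $\rho=e^{-\lambda\theta}$. Let $\psi_n$ be the value of $X$ at the beginning of cycle $n$. Then

$$v_{n,i}=(2Y_0/\lambda)^2\,(1+\gamma\rho^i\psi_n+\gamma\,b_i\cdot u_n)^2,\qquad \psi_{n+1}=\rho^N\psi_n+b_N\cdot u_n,\tag{6}$$

where $b_0=0$ and $b_i=\rho b_{i-1}+(1-\rho)M_i$. The map from the $M_i$ to the $b_i$ is a linear bijection. Transient coupling thus provides exactly one scalar of memory.

**Lemma 1.** *Let $d=3$ and $N\ge15$, and prescribe $b_N$. For almost every choice of $b_1,\dots,b_{N-1}$, the intensities (6) span the 15-dimensional space of polynomials of degree at most two in $(\psi_n,u_n)$.*

*Proof.* By duality, the squares span this space if and only if no nonzero polynomial $P(t,b)$ of degree at most two vanishes at all points $(\rho^i,b_i)$. This is the nonvanishing of a minor that is polynomial in the $b_i$, so one example suffices.

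Translate $b$ so that $b_N=0$. Assign $b=0$ to three nodes, including the last. Assign each unit vector $e_j$ to two nodes, and each of the six vectors $e_j+e_k$, $j\le k$, to one node. Write $P=P_2t^2+P_1(b)t+P_0(b)$.

The numbers $\rho^i$ are distinct, so the first three nodes give $P_2=P_1(0)=P_0(0)=0$. The next six give $P_1(e_j)=P_0(e_j)=0$, and hence the affine function $P_1$ vanishes. Finally, $P_0$ vanishes at the ten points $0$, $e_j$, $e_j+e_k$, which determine a quadratic polynomial. ∎

We now use this memory to store $x^2$. For any fixed $A\ne0$, impose the mask condition

$$b_N=A\,(0,\,-h\beta_c,\;1-\rho^N-h\gamma_c).\tag{7}$$

It can be met by adjusting $M_N$ alone.

**Theorem 1.** *Let $\eta=0$, $\theta>0$ and $N\ge15$, and let $h$ be small. For almost every mask satisfying (7) there is a readout with the following property. After a warm-up with any solution of (3) that is bounded by $R$ for $t\le0$, the first step has error $O(h)$, and (4) holds with $q=1$ for all $n\ge2$.*

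*Proof.* Define

$$w_n=(z_n-\psi_n/A)/h^2,$$

which is linear in $(\psi_n,u_n)$. By Lemma 1 and Eq. (6), we can choose $W_{\rm out}$ such that

$$\begin{aligned}x_{n+1}&=x_n+h\alpha_c[y_n-(1+c)x_n-a\,x_nw_n],\\ y_{n+1}&=y_n+h(x_n-y_n+z_n),\\ z_{n+1}&=\psi_{n+1}/A+h^2x_n^2 .\end{aligned}\tag{8}$$

The last line gives $w_{n+1}=x_n^2$ exactly. Using (7), it also reads

$$z_{n+1}=z_n-h(\beta_cy_n+\gamma_cz_n)+h^2(x_n^2-\rho^Nw_n).$$

During the warm-up, Eqs. (6) and (7) give

$$w_{n+1}=\rho^Nw_n+h^{-2}[z_{n+1}-z_n+h(\beta_cy_n+\gamma_cz_n)].$$

The bracket is $O(h^2)$ by Taylor's theorem, so $w_0=O(1)$. Consequently all $w_n$ are bounded while the orbit stays in the ball, and each step changes $u_n$ by $O(h)$. This proves the claim for the first step.

For $n\ge1$ we have $w_n=x_{n-1}^2=x_n^2+O(h)$. Thus (8) differs from an Euler step for (3) by $O(h^2)$. ∎

The missing monomial appears as $x_nw_n=x_nx_{n-1}^2$. Its factor $x_{n-1}^2$ was carried by an $O(h^2)$ correction to $z_n$. True data contain no such correction, which is why teacher forcing does not reward this readout.

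## IV. INFLUENCE OF TIME-DELAY

The preceding argument used a linear equation of the target and one stored number. Delayed feedback removes both restrictions. We use the common off-resonant delay $\tau=T+\theta$ [21].

**Theorem 2.** *Let $0<\eta<1$ and $\tau=T+\theta$, with $\theta$ outside a countable set that depends only on $\lambda$. Let the mask entries be independent and uniform on $[-0.1,0.1]$. Fix a polynomial vector field $f$ on $\mathbb R^d$, $d\ge3$, an integer $q\ge1$ and a radius $R$.*

*There are constants $m,K,C,h_0$ such that the following holds for $0<h<h_0$ and $N\ge C\ln^4(1/h)$. There is a $K$-periodic sequence $\pi_n$ with $|\pi_n|\le Ch^{q+1}$ and, with probability at least $1-h$, a readout with this property. For every solution with $|U(0)|\le R$ and every warm-up that is bounded by $R+1$ and ends with*

$$u_n=U(nh)+\pi_n,\qquad -m<n\le0,\tag{9}$$

*the estimate (4) holds for all $n\ge1$. It remains valid if an arbitrary error of size at most $h^{3q+1}$ is added to each output.*

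The *pilot* $\pi_n$ starts an internal clock. It is independent of the trajectory and is supplied only during the warm-up. We first construct a quadratic recursion with the required behavior and then realize it in the cavity.

### A. A quadratic recursion of arbitrary order

**Proposition 1.** *Let $f,q,R$ be as in Theorem 2. There are $m$ and $K$ such that, for all small $h$, one can find a $K$-periodic pilot $\pi=O(h^{q+1})$ and a quadratic map $Q:\mathbb R^{dm}\to\mathbb R^d$ with coefficients $O(h^{-2q-1})$ having the following property. Equation (9) with $|U(0)|\le R$, together with*

$$|u_n-Q(u_{n-1},\dots,u_{n-m})|\le2h^{3q+1}\qquad(n\ge1),\tag{10}$$

*implies (4).*

The proof takes five steps. The first coordinate will carry a clock, the second an operand, and the third its square.

We multiply $f$ by a smooth, compactly supported cutoff that equals one on $|x|\le R+2$. For small $h$ this does not affect the claim. The flow is now global, and the field has a Lipschitz constant $\Lambda>0$. We extend (9) to all $n\le0$, which does not change the recursion.

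#### 1. Filtered increments

Let $(Su)_n=u_{n-1}$. For $0<h<\sigma\le1$, put $\nu=h/\sigma$ and

$$\mathcal L=\Big(S+\frac{1-S}{\nu}\Big)^{2q},\qquad s=\mathcal L\,\frac{1-S}{h}\,u .\tag{11}$$

Then $s_n$ is a linear combination of $u_n,\dots,u_{n-2q-1}$, in which $u_n$ has the coefficient $\sigma^{2q}h^{-2q-1}$. Prescribing $s_n$ therefore prescribes $u_n$.

On bounded sequences, $\mathcal L^{-1}$ is convolution with $\omega$, the $2q$-fold convolution power of the sequence $\nu(1-\nu)^j$, $j\ge0$. The latter has unit sum, and its first difference has $\ell^1$ norm $2\nu$. Hence

$$\omega_j\ge0,\qquad\sum_j\omega_j=1,\qquad\|(1-S)^q\omega\|_1\le(2\nu)^q.\tag{12}$$

Applied to a sampled solution, Eq. (11) gives $s_n=G(U(nh))$ for a function $G$. Expanding $\mathcal L$ shows that $G(x)$ is a sum of averages of $\partial_t^{i+1}\phi_t(x)$ over parts of $[-(2q+1)h,0]$, with coefficients $\binom{2q}{i}\sigma^i$, $0\le i\le2q$. Thus $G$ is bounded and has a Lipschitz constant $\Gamma$, both uniformly in $h$ and $\sigma$. We now fix $\sigma$ so small that

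$$\Lambda\sigma<1,\qquad 2q\,\Gamma\sigma\,(1-\Lambda\sigma)^{-2q-1}<\tfrac12 .\tag{13}$$

On $|x|\le R+1$, the derivatives $F_l(x)=\partial_t^l\phi_t(x)|_{t=0}$ are polynomials. Because $4ab=(a+b)^2-(a-b)^2$, we can evaluate $F_1,\dots,F_{3q}$ by affine operations and a finite number $Z$ of squarings,

$$\zeta_j=A_j(x,\zeta_1,\dots,\zeta_{j-1})^2,\qquad j=1,\dots,Z.\tag{14}$$

Here the $A_j$ are affine, and each $F_l$ is affine in $(x,\zeta_1,\dots,\zeta_Z)$. Set

$$K=2Z+2q+1,\qquad m=K+2q+1 .$$

For $1\le r\le K$, apply the operator in (11) to the sequence $n\mapsto\sum_{l=1}^{3q}(nh)^lF_l(x)/l!$ and evaluate at $n=r$. The result $g_r(x)$ is a linear combination of the $F_l(x)$ with bounded coefficients. The operator involves at most $2q+1$ derivatives of a Taylor remainder of order $3q+1$. Therefore

$$g_r(x)=G(\phi_{rh}(x))+O(h^q),\qquad |x|\le R+1.\tag{15}$$

#### 2. The recursion and its clock

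Superscripts denote components. Put $\mu=h^q$ and $c_n=1/K+\mu s_n^{(1)}$. We define $Q$ by

$$s_n=\frac{e_1}{\mu}\bigg[\Big(1-\sum_{j=1}^{K-1}c_{n-j}\Big)^2-\frac1K\bigg]+e_3\big(s^{(2)}_{n-1}\big)^2+\sum_{r=1}^Kc_{n-r}\,\ell_r(n).\tag{16}$$

Each $\ell_r(n)\in\mathbb R^d$ is an affine function of $u_{n-r}$ and of the second and third components of $s_{n-r+1},\dots,s_{n-1}$. These functions are chosen in step 3. Their coefficients are bounded in $h$ and do not depend on $n$. Solving (16) for $u_n$ gives a time-independent quadratic function of $u_{n-1},\dots,u_{n-m}$ with coefficients $O(h^{-2q-1})$.

Let $\chi_n=1$ if $K$ divides $n$, and $\chi_n=0$ otherwise. Define the pilot as the zero-mean $K$-periodic solution of

$$\mathcal L\,\frac{1-S}{h}\,\pi=\frac{e_1}{\mu}\Big(\chi-\frac1K\Big).$$

On every nonconstant $K$-periodic Fourier mode, the operator on the left has modulus at least $c_0h^{-2q-1}$. So $\pi$ exists and is $O(h^{2q+1}/\mu)=O(h^{q+1})$.

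We remove the pilot by setting

$$\tilde u=u-\pi,\qquad p=\mathcal L\,\frac{1-S}{h}\,\tilde u .$$

Then $c_n=\chi_n+\mu p_n^{(1)}$, and $s^{(i)}=p^{(i)}$ for $i\ge2$. During the warm-up, $p_n=G(\tilde u_n)$.

Divide the positive times into *blocks* by writing $n=b+r$, where $K$ divides $b$ and $1\le r\le K$. Let $\Sigma_n=\sum_{j=1}^{K-1}p^{(1)}_{n-j}$. The base of the first square in (16) equals $\chi_n-\mu\Sigma_n$. Hence

$$p_n=\ell_r(n)+e_3\big(p_{n-1}^{(2)}\big)^2-2e_1\chi_n\Sigma_n+\mathcal R_n,\tag{17}$$

$$\mathcal R_n=\mu\Big[e_1\Sigma_n^2+\sum_{j=1}^Kp^{(1)}_{n-j}\,\ell_j(n)\Big]+O(h^q).\tag{18}$$

The last term accounts for the error allowed in (10). Thus the clock selects the instruction $\ell_r$ in slot $r$ of each block. This instruction has access to $u_b$ and to the earlier slots of the block.

#### 3. The instructions within a block

The *ideal block* $p_1,\dots,p_K$ is the solution of (17) with $\mathcal R=0$, where we index by $r$. It depends only on $x=u_b$ and on the preceding entry $p_0^{(2)}$. We choose the instructions so that

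$$\sum_{r=1}^Kr^l\,[p_r-g_r(x)]=0\quad(0\le l<q),\qquad p_K^{(2)}=0.\tag{19}$$

All components of the $\ell_r$ not specified below are zero.

*Slots $1,\dots,2Z$.* Set $\ell^{(2)}_{2j-1}=A_j(x,p_2^{(3)},\dots,p^{(3)}_{2j-2})$ for $j=1,\dots,Z$. The square in (17) gives $p^{(3)}_{2j}=\zeta_j$. After slot $2Z$, every $g_r(x)$ is an affine function of accessible quantities.

*Slots $2Z+1,\dots,2Z+q$.* For each component $i\ne3$, choose the $q$ values $\ell_r^{(i)}$ to satisfy the $q$ moment conditions in (19), taking all later entries of that component to be zero. This is a Vandermonde system. Its right-hand side is affine in the $g_r(x)$ and in the earlier entries of that component. Those entries are accessible for $i=2$ and vanish otherwise.

*Slot $2Z+q+1$.* No instruction is given. The third component receives the last square that can be nonzero.

*Slots $2Z+q+2,\dots,K$.* Choose the $q$ values $\ell_r^{(3)}$ from the corresponding Vandermonde system. Its right-hand side includes all earlier entries of the third component, among them $p_1^{(3)}=(p_0^{(2)})^2$. Finally, let $\ell_K^{(1)}$ be twice the sum of the earlier first-component instructions, regarded as affine functions of the block entries. This cancels the term $-2\Sigma$ in (17), so that $p_K^{(1)}=0$, as assumed above.

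The Vandermonde matrices do not depend on $h$. All instructions therefore have bounded coefficients, and (19) holds for every $x$ and $p_0^{(2)}$.

#### 4. Errors do not accumulate in the memory

Let $B_0\ge1$ bound $|G|$ for all $h$. Ideal blocks with $|x|\le R+1$ and $|p_0^{(2)}|\le B_0$ are uniformly bounded. Choose $B$ to exceed both their bound and $B_0$ by one.

Suppose that the preceding $K$ values of $p$ are bounded by $B$, and those of $u$ by $R+1$. Then (18) gives $\mathcal R_n=O(h^q)$. A block consists of the fixed number $K$ of steps of (17), whose right-hand side is uniformly Lipschitz on bounded sets. By induction over the slots, the actual block therefore differs from the ideal one by $O(h^q)$.

For small $h$ this difference is less than one, so the bound $B$ persists. By (19), the block ends with $|p_K^{(2)}|=O(h^q)\le B_0$. The next block thus starts under the same conditions. These conditions also hold after the warm-up. The estimate is therefore uniform over all blocks, as long as the earlier outputs stay in the ball.

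Define a comparison sequence by $\hat p_{b+r}=G(\phi_{rh}(\tilde u_b))$ in each block, and by $\hat p_n=p_n$ for $n\le0$. By (15), (19) and $u_b-\tilde u_b=O(h^{q+1})$, the first $q$ moments of $p-\hat p$ over each block are $O(h^q)$. An unfinished block may be continued by its ideal values, since these do not enter the causal convolution below.

In each block, subtract from $p-\hat p$ the sequence supported on the first $q$ slots that has the same first $q$ moments. That sequence is $O(h^q)$. The generating polynomial of what remains has a zero of order $q$ at one. The remainder is thus $(1-S)^q$ applied to a bounded sequence supported in the same block. Altogether, $p-\hat p=(1-S)^qV+O(h^q)$ with $V$ uniformly bounded. Equation (12) now yields

$$|(\omega*(p-\hat p))_n|\le Ch^q.\tag{20}$$

#### 5. The local error

Let

$$\varepsilon_n=\frac{\tilde u_n-\phi_h(\tilde u_{n-1})}{h},\qquad\bar\varepsilon_n=\sup_{j\le n}|\varepsilon_j|,$$

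so that $\bar\varepsilon_0=0$. Fix $n\ge1$, and let $y_j=\phi_{(j-n+1)h}(\tilde u_{n-1})$ be the true orbit through $\tilde u_{n-1}$. Inverting $\mathcal L$ for both $\tilde u$ and $y$ gives

$$\varepsilon_n=(\omega*(p-\hat p))_n+\sum_{j\ge0}\omega_j\,[\hat p_{n-j}-G(y_{n-j})].\tag{21}$$

Summing the defects backward in time, we obtain for $i\le n-1$

$$|\tilde u_i-y_i|\le(n-1-i)\,h\,e^{\Lambda(n-1-i)h}\,\bar\varepsilon_{n-1}.$$

We apply this at the start of the block containing $n-j$, or at $i=n-j$ if $n-j\le0$. The sum in (21) is then at most

$$\bar\varepsilon_{n-1}\;\Gamma\sum_{j\ge0}\omega_j\,(j+K)\,h\,e^{\Lambda(j+2K)h}.$$

The generating function of $\omega$ is $\sum_j\omega_jz^j=[\nu/(1-(1-\nu)z)]^{2q}$. Evaluating it and its derivative at $z=e^{\Lambda h}$ shows that the factor multiplying $\bar\varepsilon_{n-1}$ tends to $2q\Gamma\sigma(1-\Lambda\sigma)^{-2q-1}$ as $h\to0$. By (13) and (20), for small $h$,

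$$|\varepsilon_n|\le Ch^q+\tfrac12\bar\varepsilon_{n-1}.$$

Induction gives $\bar\varepsilon_n\le2Ch^q$. Restoring the pilot changes the local error by $O(h^{q+1})$. This proves (4) and Proposition 1. ∎

### B. Realization with a random mask

The PD does not give direct access to arbitrary products of delayed inputs. It supplies $N$ squares, each of which depends on the entire past. We now show that a small number of them suffices.

**Proposition 2.** *Take the reservoir of Theorem 2 and fix $m$. Let $Q$ be a quadratic map of $m$ inputs, with coefficients bounded by $\|Q\|$. For $L\ge m$ and $N\ge CL^4$, with probability at least $1-Ce^{-L}$ there is a readout such that*

$$|W_{\rm out}v_n-Q(u_n,\dots,u_{n-m+1})|\le C\|Q\|e^{-c_0L}$$

*for all input sequences bounded by $R+1$. The constants do not depend on $L$, $N$ or $Q$.*

*Proof.* Let $H(s)=2/(s+\lambda)$, where $s$ is now the Laplace variable. Expanding (1) and (2) in round trips gives

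$$E(t)=E_0+\sum_{j\ge0}(k_j*J)(t-j\tau).$$

Here $E_0\ne0$ is the unmodulated steady state, and $k_j$ has the Laplace transform

$$\sqrt{1-\eta^2}\,Y_0\gamma\,\eta^jH(H-1)^j .$$

We have $|H-1|^2=1-4(\lambda-1+\operatorname{Re}s)/|s+\lambda|^2$. Hence $\eta|H-1|\le\eta'<1$ on a half-plane $\operatorname{Re}s\ge-c_1$ with $0<c_1<1$. Plancherel's theorem gives $\int_0^\infty e^{2c_1t}k_j^2\,dt\le C\eta'^{\,2j}$. By the Cauchy–Schwarz inequality,

$$\kappa_{j,l}=\int_{l\theta}^{(l+1)\theta}k_j(t)\,dt\qquad\text{satisfies}\qquad|\kappa_{j,l}|\le Ce^{-c_0(j+l)}.$$

Since $\tau=(N+1)\theta$, the coefficient $\kappa_{j,l}$ multiplies $M_{i-j-l}\cdot u_{n-j}$ at node $i$ whenever $j+l<i$. For $i\ge L$, after decreasing $c_0$, we obtain

$$v_{n,i}=\Big(E_0+\sum_{l=0}^{L-1}M_{i-l}\cdot a_l\Big)^2+O(e^{-c_0L}),\qquad a_l=\sum_{j=0}^l\kappa_{j,l-j}\,u_{n-j}.\tag{22}$$

The map from $(u_n,\dots,u_{n-m+1})$ to $(a_0,\dots,a_{m-1})$ is triangular, with diagonal entries $\kappa_{j,0}$. Each of these is an entire function of $\theta$. It does not vanish identically, because $k_j(0^+)=2(-\eta)^j\sqrt{1-\eta^2}\,Y_0\gamma\ne0$. Excluding the countably many zeros makes the map invertible. Thus $Q$ is a quadratic polynomial in $a_0,\dots,a_{m-1}$ with coefficients at most $C\|Q\|$.

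Denote the $dL$ mask entries in (22) by $X_\beta$ and the matching components of the $a_l$ by $a_\beta$. Put $\varsigma^2=\mathbb EX_\beta^2$ and $\varpi^2=\operatorname{Var}(X_\beta^2)>0$. By independence and symmetry, the functions

$$1,\qquad X_\beta/\varsigma,\qquad X_\beta X_{\beta'}/\varsigma^2\ \ (\beta<\beta'),\qquad(X_\beta^2-\varsigma^2)/\varpi$$

are orthonormal. Collect them in a vector $\Phi_i$ of length $P=\binom{dL+2}{2}$, which satisfies $|\Phi_i|^2\le CP$. The square in (22) equals $\Phi_i\cdot\Psi$, where $\Psi$ does not depend on $i$ and has the entries

$$E_0^2+\varsigma^2\sum_\beta a_\beta^2,\qquad2E_0\varsigma\,a_\beta,\qquad2\varsigma^2a_\beta a_{\beta'},\qquad\varpi\,a_\beta^2 .$$

These entries span all polynomials of degree at most two in the $a_\beta$, including the constant. Therefore $Q=\mathsf W\Psi$ for a matrix $\mathsf W$ of norm at most $C\sqrt L\,\|Q\|$.

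We use the nodes $i=L,2L,\dots,n_0L$, with $n_0=\lfloor N/L\rfloor$. Their vectors $\Phi_i$ are independent. The matrix Chernoff bound [22] states the following: the average of $n_0$ independent positive semidefinite $P\times P$ matrices, each with mean equal to the identity and norm at most $D$, has smallest eigenvalue at least $1/2$ except with probability $Pe^{-n_0/(8D)}$. We apply it to $\mathsf G=n_0^{-1}\sum_i\Phi_i\Phi_i^{\mathsf T}$ with $D=CP$. For $N\ge CL^4$ with $C$ large, the failure probability is at most $Ce^{-L}$.

Now define

$$W_{\rm out}v_n=\mathsf W\,\mathsf G^{-1}\frac1{n_0}\sum_i\Phi_i\,v_{n,i}.\tag{23}$$

The factor following $\mathsf W$ is the least-squares estimate of $\Psi$. Its error is at most $\sqrt2$ times the largest remainder in (22). Absorbing $\sqrt L$ into the exponential proves the claim. ∎

*Proof of Theorem 2.* Apply Proposition 2 to the map of Proposition 1, for which $\|Q\|=O(h^{-2q-1})$. Choose $L$ as a sufficiently large multiple of $\ln(1/h)$. The readout error is then at most $h^{3q+1}$, and the failure probability is at most $h$. Together with the permitted output error, this gives (10) as long as the earlier outputs stay in the ball. ∎

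The equations of the target need not be known in advance. Suppose we have a bound on $\deg f$ and exact samples of a trajectory segment of fixed duration, along which the monomials up to that degree are linearly independent. Regress a finite-difference derivative of order $q$ on these monomials. The normalized Gram matrix has a positive definite limit, so this recovers the coefficients of $f$ up to $O(h^q)$. Let (14) evaluate all monomials that can occur in $F_1,\dots,F_{3q}$. The estimated coefficients then change $g_r$ by $O(h^q)$. Equation (15) still holds, and so does the rest of the proof for any sufficiently small $\sigma$.

## V. PREDICTION TIME AND ATTRACTOR RECONSTRUCTION

Since the local error bound does not deteriorate with time, it controls both short-term and long-term behavior.

**Corollary 1.** *Consider the setting of Theorem 1, with $q=1$, or of Theorem 2.*

*(i) If $|U(t)|\le R-1$ for $t\ge0$, then $|u_n-U(nh)|\le Ch^qe^{\Lambda nh}$ as long as the right-hand side is at most one. For any fixed error threshold, the prediction is therefore valid for a time of at least $(q/\Lambda)\ln(1/h)-C$.*

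*(ii) Let $\mathcal A$ be a compact, asymptotically stable set in the ball of radius $R-1$. For every $0<\epsilon<1$ there is $\delta>0$ such that, for all small $h$, every closed-loop orbit with $\operatorname{dist}(U(0),\mathcal A)\le\delta/2$ stays within $\epsilon$ of $\mathcal A$ forever.*

*Proof.* By (4), the error grows in each step by at most the factor $e^{\Lambda h}$ and the additive term $Ch^{q+1}$. The pilot at $n=0$, or the first step in Theorem 1, contributes $O(h^q)$. Summing the geometric series gives (i).

For (ii) we follow the standard argument for numerical attractors [23]. Choose $\delta\le\epsilon$ so that the closed $\delta$-neighborhood of $\mathcal A$ lies in its basin and true solutions starting there stay within $\epsilon/2$ of $\mathcal A$. Attraction is uniform on this compact neighborhood. Hence there is a time $t_*$ after which all these solutions are within $\delta/2$ of $\mathcal A$.

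Over $\lceil t_*/h\rceil$ steps the accumulated error is $O(h^q)$, which is less than $\delta/2$ for small $h$. The output therefore stays within $\epsilon$ of $\mathcal A$ and returns to the $\delta$-neighborhood. Since (4) is uniform in $n$, the argument can be repeated indefinitely. ∎

## CONCLUSION

In closed-loop operation, the degree of the detector limits neither the degree of the polynomial vector field nor the order of accuracy. Transient coupling supplies one stored number, which is enough for the Chua oscillator. Delayed feedback supplies enough memory for any polynomial field and any order. This removes the degree condition from the multi-step picture of Ref. [7] and gives that picture rigorous error bounds.

These results concern what the device can represent. They do not conflict with the numerical experiments of Refs. [7,8], whose readouts were fitted by teacher forcing. Our readouts are constructed from given or estimated equations, and Theorem 2 also needs a small pilot during the warm-up.

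The statements are asymptotic in $h$. We have not optimized the constants or performed simulations. Furthermore, the saving in nonlinearity is paid for in precision: the coefficients of the general recursion may grow like $h^{-2q-1}$, and the guaranteed output tolerance is $h^{3q+1}$. It remains open how far this cost can be lowered, and whether training on closed-loop errors finds such readouts by itself.
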